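\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\m}{\mathfrak m}
\newcommand{\W}{\mathcal W}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\def\Re{{\rm Re}\,}
\def\Id{{\rm Id}}
\def\ii{{\rm i}}
\def\SL{{\rm SL}}
\def\SU{{\rm SU}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Uniform area estimates for Lawson surfaces via DPW}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By deforming the Weierstrass data of Scherk's doubly periodic surface into DPW potentials, we expand the area of the Lawson surfaces $\xi_{m,k}$ uniformly in $m$ and $k$, with an error term of sharp order. For fixed $m$, the expansion in $1/(k+1)$ is summable to the exact area for every $k\geq1$, and it converges for all but finitely many pairs $k\geq m$. We also prove the conjecture of Charlton, Heller, Heller and Traizet that the area increases with $m$ and $k$.
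\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
Closed minimal surfaces of higher genus in the round $3$-sphere come from existence theorems rather than from formulas, and even their area is hard to determine. The oldest examples are the embedded surfaces $\xi_{m,k}\cong\xi_{k,m}$ of genus $mk$ found by Lawson \cite{Lawson}. Their area is of particular interest because Kusner \cite{Kusner} conjectured that $\xi_{1,g}$ has the least Willmore energy in genus $g$. Throughout the paper $m,k\geq1$ and
\[p=m+1,\qquad q=k+1,\qquad R=\sqrt{p^2+q^2}.\]

\noindent
Heller, Heller and Traizet \cite{HHT} proved that, for fixed $m$ and $k\to\infty$,
\begin{equation}\label{eq:HHT}
\Area(\xi_{m,k})=4\pi p\Big(1-\frac{\kappa_m}{2q}+O_m(q^{-3})\Big),\qquad
\kappa_m=p\int_0^1\frac{(1-x^m)^2}{1-x^{2p}}\,dx.
\end{equation}
For $m=1$, Charlton, Heller, Heller and Traizet \cite{CHHT} extended \eqref{eq:HHT} to a power series whose coefficients are expressed by alternating multiple zeta values. With computer assistance they showed that it converges for $k\geq3$ and that $\Area(\xi_{1,k})$ increases with $k$. They conjectured that the series converges for all $k\geq1$, and that $\Area(\xi_{m,k})$ is monotone in both indices.
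\medskip

\noindent
Formula \eqref{eq:HHT} gives no information when $m$ and $k$ grow together. In this paper we treat all pairs $(m,k)$. Let
\[K(r)=\ln2-\frac12\sum_{n\geq1}\zeta(2n+1)\Big(\frac r2\Big)^{2n},\qquad |r|<2.\]
Theorem \ref{thm:uniform} states that
\begin{equation}\label{eq:main}
\frac{\Area(\xi_{m,k})}{4\pi}=p+q-R+\frac{pq}{R^2}K\Big(\frac R{pq}\Big)+2(\ln 2)^2\,\frac{p^2q^2}{R^5}+O\Big(\frac{pq}{R^4}\Big)
\end{equation}
for all $m,k\geq1$, with an absolute constant, and that the order of the error is sharp. For fixed $m$ this reduces to \eqref{eq:HHT}. On the diagonal it gives
\[\Area(\xi_{k,k})=4\pi\Big((2-\sqrt2)\,q+\frac{\ln2}2+\frac{(\ln2)^2}{2\sqrt2\,q}+O(q^{-2})\Big).\]

\noindent
Theorem \ref{thm:series} extends \eqref{eq:HHT} to a power series for every $m$. This series determines the area of every Lawson surface: for all $m,k\geq1$,
\begin{equation}\label{eq:ML}
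\Area(\xi_{m,k})=4\pi p\Big(1-\lim_{\delta\downarrow0}\sum_{n\text{ odd}}\frac{\alpha_n(m)}{\Gamma(1+\delta n)\,(2q)^n}\Big).
\end{equation}
The series converges in the ordinary sense for $q>q_m$ and diverges for $q<q_m$, where
\begin{equation}\label{eq:qm}
q_m=p-\tfrac34(2\ln2)^{2/3}\,p^{1/3}+O(p^{-1/3}).
\end{equation}
Hence it converges for all but finitely many pairs $k\geq m$. We do not decide ordinary convergence for the remaining pairs, which may include the cases $\xi_{1,1}$ and $\xi_{1,2}$ left open in \cite{CHHT}. We also do not compute the constants in \eqref{eq:main} and \eqref{eq:qm}.
\medskip

\noindent
Finally, Theorem \ref{thm:monotone} proves the monotonicity conjecture in full, by a short comparison of Plateau solutions. The same comparison shows that $\xi_{1,g}$ has the least area among the surfaces $\xi_{m,k}$ of genus $g$.
\medskip

\noindent
The expansions are obtained with the DPW method \cite{DPW}. Solving the Monodromy Problem by the Implicit Function Theorem is the strategy of \cite{nnoids,HHT}, and the residue formula for the area is from \cite{HHT}. Our symmetric Fuchsian ansatz is modelled on \cite{CHHT}. Fuchsian potentials for general $\xi_{m,k}$ appear in \cite{BHS,HH}, related potentials for Euclidean cousins of $\xi_{k,k}$ appear in \cite{HHTvol}, and work in preparation on $\xi_{k,k}$ is cited in \cite{BHS2}. The new feature here is that both angles of Lawson's quadrilateral tend to zero, in an arbitrary ratio. The area of the fundamental piece is singular there as a function of the angles. We find two other parameters in which the relevant quantities are holomorphic.
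\medskip

\noindent
Section \ref{sec:prelim} collects background material. In Section \ref{sec:potential} we introduce the potential and solve its Monodromy Problem, and in Section \ref{sec:der} we expand the solution to second order. In Section \ref{sec:area} we identify the resulting surfaces and prove the three theorems. The appendix shows that the Plateau solution depends analytically on the angles.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lawson surfaces}\label{sec:lawson}$\;$\\
Write the points of $\S^3\subset\C^2$ as $(\cos\theta\,e^{\ii\alpha},\sin\theta\,e^{\ii\beta})$ with $0\leq\theta\leq\frac\pi2$. Let $C_1=\{\theta=0\}$ and $C_2=\{\theta=\frac\pi2\}$. For $s,t\in(0,1)$ the set
\[\Omega_{s,t}=\{|\alpha|\leq\tfrac{\pi s}2,\ |\beta|\leq\tfrac{\pi t}2\}\]
is a tetrahedron with vertices $P_\pm=(e^{\pm\ii\pi s/2},0)$ and $Q_\pm=(0,e^{\pm\ii\pi t/2})$. Let $\Gamma_{s,t}$ be the geodesic quadrilateral $P_+Q_+P_-Q_-$. Its edges have length $\frac\pi2$, and its angles are $\pi t$ at $P_\pm$ and $\pi s$ at $Q_\pm$.

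For $(s,t)=(\frac1p,\frac1q)$ there is a disc of least area in $\Omega_{s,t}$ bounded by $\Gamma_{s,t}$, and $\xi_{m,k}$ consists of $2pq$ congruent copies of it \cite{Lawson}. If $mk>1$, it is the only compact connected minimal surface in $\Omega_{s,t}$ with this boundary \cite[Theorem 3.1]{KW}.

We also need arbitrary angles. Call a continuous map from the closed disc into an open hemisphere \emph{admissible} if it is a minimal immersion in the interior and maps the boundary homeomorphically onto $\Gamma_{s,t}$. By Theorem \ref{thm:appendix} there is exactly one admissible disc $D_{s,t}$, and the function $\rho$ defined by
\[\Area(D_{s,t})=2\pi\big(s+t-\rho(s,t)\big)\]
is real analytic on $(0,1)^2$. We have $\rho(s,t)=\rho(t,s)$ and
\begin{equation}\label{eq:area-rho}
\Area(\xi_{m,k})=4\pi\big(p+q-pq\,\rho(\tfrac1p,\tfrac1q)\big).
\end{equation}

\subsection{Scherk's doubly periodic surface}$\;$\\
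On $\C P^1\setminus\{\pm1,\pm\ii\}$ let
\[\omega_1=d\log\frac{z-1}{z+1},\qquad\omega_2=d\log\frac{z-\ii}{z+\ii},\qquad\omega_3=d\log\frac{z^2-1}{z^2+1}.\]
Then $\omega_1^2+\omega_2^2=\omega_3^2$, and $\Re\int(\ii\omega_1,\ii\omega_2,\omega_3)$ parametrises Scherk's doubly periodic surface. Let $\gamma_\pm$ be the ray $\arg z=\pm\frac\pi4$, oriented from $0$ to $\infty$. We have
\begin{equation}\label{eq:periods}
\int_{\gamma_\pm}\omega_1=\int_{\gamma_\pm}\omega_3=\mp\pi\ii,\qquad\int_{\gamma_\pm}\omega_2=\pi\ii.
\end{equation}

\subsection{Loop groups and the DPW method}$\;$\\
We use the conventions and the following facts from \cite[Sections 1, 2.1 and 4.1]{HHT}. Let $\W$ be the Banach algebra of series $\sum f_n\lambda^n$ with $\sum|f_n|2^{|n|}<\infty$, and let $\W^{>0}$ consist of the series with only positive powers.

A DPW potential is a holomorphic $\mathfrak{sl}(2,\C)$-valued $1$-form $\eta=\sum_{n\geq-1}\eta_n\lambda^n$ whose coefficient $\eta_{-1}$ is nilpotent and has no zeros. A solution of $d\Phi=\Phi\eta$ in the loop group of $\SL(2,\C)$ has an Iwasawa decomposition $\Phi=FB$. Here $F$ is $\SU(2)$-valued for $|\lambda|=1$, and $B$ is positive, that is, holomorphic for $|\lambda|\leq1$. The decomposition is continuous in the norm of $\W$, and also with any weight greater than $1$ in place of $2$. The map
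\[f=F^{\lambda=1}(F^{\lambda=-1})^{-1}\]
is a conformal minimal immersion into $\SU(2)\cong\S^3$. A zero of $\eta_{-1}$ would produce a branch point of the same order.

A positive gauge $G=G_0+G_1\lambda+\cdots$ replaces $\Phi$ by $\Phi G$ and $\eta$ by $\eta.G=G^{-1}\eta G+G^{-1}dG$. It does not change $f$. A pole of $\eta$ is \emph{apparent} if such a gauge removes it. Suppose that $\Sigma$ is compact, that all poles are apparent, and that each monodromy of $\Phi$ is unitary and takes the same value $\pm\Id$ at $\lambda=1$ and $\lambda=-1$. Then $f$ is defined on $\Sigma$ and
\begin{equation}\label{eq:residue}
\Area(f)=4\pi\sum_{\text{poles}}\Res\tr(\eta_{-1}G_1G_0^{-1}),
\end{equation}
where $G$ is the gauge removing the pole in question.

\section{A DPW potential for Lawson surfaces with two small angles}\label{sec:potential}

\subsection{The potential}$\;$\\
Let
\[\m_1=\mat{0&1\\1&0},\qquad\m_2=\mat{0&-\ii\\\ii&0},\qquad\m_3=\mat{1&0\\0&-1}.\]
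For $X=(u_1,v_1,u_2,v_2,w)\in\C^5$ put
\[\eta_X=\tfrac12\big[(u_1\m_1+v_1\m_2)\,\omega_1+(v_2\m_1+u_2\m_2)\,\omega_2-\ii w\,\m_3\,\omega_3\big].\]
The residues at $z=1$ and $z=\ii$ are
\[A_1=\tfrac12(u_1\m_1+v_1\m_2-\ii w\m_3),\qquad A_2=\tfrac12(v_2\m_1+u_2\m_2+\ii w\m_3).\]
The pull-back of $\eta_X$ under $z\mapsto-z$ is $\m_3\eta_X\m_3$. We let $X$ depend on $\lambda$ by
\begin{equation}\label{eq:ansatz}
u_j=\frac y{2\lambda}+u_j^+,\qquad v_j=a_j+v_j^+-v_j^+(1),\qquad w=\frac y{2\lambda}+w^+.
\end{equation}
Here $y,a_1,a_2\in\C$ are parameters. The unknown $X^+=(u_1^+,v_1^+,u_2^+,v_2^+,w^+)$ lies in $(\W^{>0})^5$, with $u_j^+,w^+$ odd and $v_j^+$ even in $\lambda$. For $y\neq0$ the form $\eta=\eta_{X(\lambda)}$ is a DPW potential, because
\[\eta_{-1}=\tfrac y4(\m_1\omega_1+\m_2\omega_2-\ii\m_3\omega_3).\]

\subsection{Symmetries}$\;$\\
For $X\in\C^5$, solve $d\Phi=\Phi\eta_X$ along $\gamma_\pm$ with $\Phi(0)=\Id$, and write the value at $\infty$ as
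\[\Pi_\pm=\Pi_\pm^0\,\Id+\ii(\Pi_\pm^1\m_1+\Pi_\pm^2\m_2+\Pi_\pm^3\m_3).\]
Define an entire map $\Psi=(U_1,V_1,U_2,V_2,Z)\colon\C^5\to\C^5$ by
\begin{gather*}
\pi U_1=\Pi_-^1-\Pi_+^1,\qquad\pi V_1=\Pi_-^2-\Pi_+^2,\\
\pi U_2=\Pi_-^2+\Pi_+^2,\qquad\pi V_2=\Pi_-^1+\Pi_+^1,\qquad
\pi\ii Z=\Pi_+^3\Pi_-^0-\Pi_-^3\Pi_+^0.
\end{gather*}
By \eqref{eq:periods}, $\Psi(X)=X+O(|X|^2)$. Let $S_1$, $S_2$, $S_3$ be the linear maps of $\C^5$ which change the signs of $(u_1,v_1)$, of $(u_2,v_2)$ and of $(u_1,u_2,w)$, respectively.

\begin{lemma}\label{lem:sym}
The map $\Psi$ commutes with $S_1$, $S_2$, $S_3$ and with complex conjugation.
\end{lemma}
\begin{proof}
Conjugating $\eta_X$ by $\m_3$ and by $\m_2$ gives the claim for $S_1S_2$ and for $S_2S_3$. The antilinear automorphism $\Theta(M)=\m_1\overline M\m_1$ fixes $\m_1$, $\m_2$ and $\ii\m_3$. The inversion $\iota(z)=1/\bar z$ reverses both rays and satisfies $\iota^*\omega_j=\bar\omega_j$. Hence
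\begin{equation}\label{eq:iota}
\iota^*\eta_X=\Theta(\eta_{\bar X}),\qquad\Pi_\pm(X)^{-1}=\Theta(\Pi_\pm(\bar X)).
\end{equation}
So $\Pi_\pm^0,\Pi_\pm^1,\Pi_\pm^2$ and $\ii\Pi_\pm^3$ have real Taylor coefficients, and so does $\Psi$. The map $z\mapsto\bar z$ exchanges the rays and pulls $(\omega_1,\omega_2,\omega_3)$ back to $(\bar\omega_1,-\bar\omega_2,\bar\omega_3)$. Thus $\Pi_\mp(X)=\Theta(\Pi_\pm(S_2\bar X))$, which gives the claim for $S_2$.
\end{proof}

\noindent
If $w=0$ and $u_1u_2=v_1v_2$, then $\eta_X=A_1\omega_1+A_2\omega_2$ with $A_1,A_2$ commuting and off-diagonal. In that case
\begin{equation}\label{eq:abelian}
\Pi_\pm=\exp\big(\pi\ii(A_2\mp A_1)\big),\qquad\Pi_\pm^3=0,\qquad Z=0.
\end{equation}

\begin{lemma}\label{lem:dPsi}
At $X_b=(0,0,0,b,0)$ with $0\leq b\leq\frac12$, the differential of $\Psi$ is invertible.
\end{lemma}
\begin{proof}
We may assume $b>0$. Since $S_1$ and $S_3$ fix $X_b$, the differential is block diagonal, with blocks $u_1$, $v_1$, $v_2$ and $(u_2,w)$. From \eqref{eq:abelian},
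\[\frac{\partial U_1}{\partial u_1}=\frac{\partial V_2}{\partial v_2}=\cos\frac{\pi b}2,\qquad
\frac{\partial U_2}{\partial u_2}=\frac2{\pi b}\sin\frac{\pi b}2,\qquad\frac{\partial Z}{\partial u_2}=0.\]
Now vary $v_1$ and $w$. We have $\delta\Pi_\pm=\big(\int_{\gamma_\pm}\Phi\,\delta\eta\,\Phi^{-1}\big)\Pi_\pm$. At $X_b$ we have $\Pi_\pm=\Phi(1)^2$ with $\Phi(1)=\exp(\pi\ii b\,\m_1/4)$. Since $\delta A_1$ anticommutes with $\m_1$, the Residue Theorem gives
\[\delta(\Pi_--\Pi_+)=2\pi\ii\,\Phi(1)\,\delta A_1\,\Phi(1)=2\pi\ii\,\delta A_1.\]
Hence $\partial V_1/\partial v_1=1$ and $\partial Z/\partial w=\cos\frac{\pi b}2$.
\end{proof}

\subsection{Solving the Monodromy Problem}$\;$\\
Let $E=\diag(1,1,1,1,-1)$. We impose the equations
\begin{gather}
\Psi(X(\lambda))=E\,\Psi(X(\lambda^{-1})),\label{eq:M1}\\
u_1(1)u_2(1)=v_1(1)v_2(1).\label{eq:M2}
\end{gather}
The first will make the monodromy unitary, and the second will make it abelian at $\lambda=\pm1$.

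\begin{proposition}\label{prop:IFT}
For $(y,a_1,a_2)$ in a complex neighbourhood of the segment $I=\{(0,0,b)\mid0\leq b\leq\frac12\}$, Equation \eqref{eq:M1} has a unique small solution $X^+$. It is holomorphic in the parameters, vanishes for $y=0$, and has real coefficients for real parameters. The functions $u_j,w$ are odd in $y$, and the $v_j$ are even in $y$.
\end{proposition}
\begin{proof}
Let $H(\lambda)$ be the difference of the two sides of \eqref{eq:M1}. Then $H(\lambda^{-1})=-EH(\lambda)$. Since $X(-\lambda)=S_3X(\lambda)$, Lemma \ref{lem:sym} gives $H(-\lambda)=S_3H(\lambda)$. So $H$ has no constant term, and it vanishes if its positive part $H^+$ does. Moreover $H^+$ has the same parities as $X^+$.

For $y=0$ and $X^+=0$ the loop $X$ is constant, so $H^+=0$. At a point of $I$, the derivative of $H^+$ with respect to $X^+$ is multiplication by the constant matrix $d\Psi(X_b)$. This is an automorphism by Lemma \ref{lem:dPsi}, and the holomorphic Implicit Function Theorem applies. Reality follows from Lemma \ref{lem:sym} and uniqueness. Finally, $X(-\lambda)$ is the solution with parameters $(-y,a_1,a_2)$, which gives the parity in $y$.
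\end{proof}

\noindent
Put $Y=y^2$ and write $u_j(1)=y\mu_j$. Then $\mu_j$ and $v_j(0)$ are holomorphic in $(Y,a_1,a_2)$. Linearising \eqref{eq:M1} in $y$ along $I$ gives $u_1=\frac y2(\lambda^{-1}+\lambda)+O(y^3)$. So $\mu_1=1$ on $I$, and likewise $\mu_2=1$ at the origin. Equation \eqref{eq:M2} defines the set
\[N=\{(Y,a_1,a_2)\mid Y\mu_1\mu_2=a_1a_2\},\]
which is a smooth complex surface near $I$. On $N$ we define holomorphic functions $t^2$, $s^2$ and $h$ by
\begin{equation}\label{eq:sth}
t^2=Y\mu_1^2+a_1^2,\qquad s^2=Y\mu_2^2+a_2^2,\qquad h=v_1(0)+v_2(0).
\end{equation}
Our goal is to prove that $h=\rho(s,t)$. Call a point of $N$ \emph{positive} if it is close to the origin and $Y,a_1,a_2>0$. At such a point we take $y,s,t>0$.

\begin{proposition}\label{prop:unitary}
At a positive point the following holds.
\begin{enumerate}
\item There is $\chi\in\W$, real on $\S^1$ and invariant under $\lambda\mapsto\lambda^{-1}$, such that $\wh\Pi_\pm=e^{\chi\m_3}\Pi_\pm e^{\chi\m_3}$ lies in $\SU(2)$ for $|\lambda|=1$. The solution $\Phi$ with $\Phi(0)=e^{\chi\m_3}$ has unitary monodromy.
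\item We have $w(\pm1)=\chi(\pm1)=0$ and $A_2(\pm1)=\pm\frac stA_1(\pm1)$.
\item For all $\lambda$, the eigenvalues of $A_1$ are $\pm\frac t2$ and those of $A_2$ are $\pm\frac s2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $|\lambda|=1$. By \eqref{eq:M1} and reality, $U_j,V_j$ are real and $Z$ is imaginary. So $\Pi^1_\pm,\Pi_\pm^2$ are real, and
\[\Pi_\pm=\mat{c_\pm&b_\pm\\-\bar b_\pm&d_\pm},\qquad c_\pm d_\pm=1-|b_\pm|^2>0,\qquad c_+d_--c_-d_+=-2\pi Z.\]
The numbers $c_+d_-$ and $c_-d_+$ are close to $1$, and they have positive product and equal real parts. Hence they have equal modulus, and
\[\chi=\tfrac14\log|d_+/c_+|=\tfrac14\log|d_-/c_-|\]
makes both $\wh\Pi_\pm$ unitary. By \eqref{eq:iota}, $c_+$ and $d_+$ have real coefficients. So $8\chi$ is the sum of $\log(d_+/c_+)$ at $\lambda$ and at $\lambda^{-1}$, which gives the stated properties of $\chi$. The monodromies of $\Phi$ around $1$ and $\ii$ are $\wh\Pi_-\wh\Pi_+^{-1}$ and $\wh\Pi_+\m_3\wh\Pi_-^{-1}\m_3$. Those around $-1$ and $-\ii$ are their conjugates by $\m_3$.

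(2) By \eqref{eq:M1}, $Z(X(1))=0$. By \eqref{eq:M2} and \eqref{eq:abelian}, $Z$ also vanishes if we replace $w(1)$ by $0$. Since $\partial Z/\partial w$ is close to $1$, we get $w(1)=0$. Then $w(-1)=0$ by parity, and $\chi(\pm1)=0$ by \eqref{eq:abelian}. Equation \eqref{eq:M2} gives $A_2(\pm1)=\pm\frac{a_2}{u_1(1)}A_1(\pm1)$, and the positive number $a_2/u_1(1)$ equals $s/t$ by \eqref{eq:sth}.

(3) The function $\Delta=-4\det A_1=u_1^2+v_1^2-w^2$ is even and has no $\lambda^{-2}$ term, so it is holomorphic in the unit disc. The monodromy around $1$ has trace $2\cos(\pi\sqrt\Delta)$, which is real on $\S^1$ by (1). Since $\Delta$ is small, $\Delta$ is real on $\S^1$ and hence constant. Its value at $\lambda=1$ is $t^2$. The argument for $A_2$ is the same.
\end{proof}

\subsection{Regularity at the punctures}$\;$\\
For a positive point, let $f$ be the multivalued minimal immersion obtained from $\Phi$.

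\begin{proposition}\label{prop:punctures}
The map $f$ extends continuously to the punctures, and its restriction to the closed unit disc depends continuously on the parameters in the uniform norm. If $n$ and $nt$ are positive integers, the poles $\pm1$ are apparent in the coordinate $(z\mp1)^{1/n}$. In this coordinate $f$ has branch order $nt-1$, and the residue in \eqref{eq:residue} is $\frac n2(t-v_1(0))$. The same holds at $\pm\ii$ with $s,v_2$ in place of $t,v_1$.
\end{proposition}
\begin{proof}
Consider $z=1$. The matrix $\lambda(A_1-\frac t2\Id)$ is holomorphic and of rank one for $|\lambda|<2$. Choose a holomorphic $\SL(2,\C)$-valued map $G(\lambda)$ whose first column $e(\lambda)$ spans its kernel. On a slightly smaller disc this can be done continuously in the parameters, locally. Then
\[G^{-1}A_1G=\mat{t/2&\lambda^{-1}b(\lambda)\\0&-t/2}\quad\text{with }b(0)\neq0.\]
The gauge $G\cdot\diag\big((z-1)^{-t/2},(z-1)^{t/2}\big)$ transforms $\eta$ into
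\[\lambda^{-1}\mat{*&(z-1)^{t-1}\big(b+(z-1)\,*\big)\\(z-1)^{-t}\,*&*}dz,\]
where each $*$ is holomorphic in $z$ near $1$ and in $\lambda$. This form is integrable at $z=1$, locally uniformly in the parameters. So the gauged solution has a limit at $z=1$, and the first claim follows from the continuity of the Iwasawa decomposition. If $nt$ is an integer, the form is holomorphic in $(z-1)^{1/n}$. As $t<\frac12$, its $\lambda^{-1}$-coefficient vanishes to order exactly $nt-1$.

Write $A_1=\lambda^{-1}A_{1,-1}+A_{1,0}+\cdots$ and $e=e_0+\lambda e_1+\cdots$. The diagonal factor of the gauge does not contribute to \eqref{eq:residue}, so the residue is $n\tr(G_0^{-1}A_{1,-1}G_1)$. The kernel and the image of $A_{1,-1}=\frac y4(\m_1-\ii\m_3)$ are spanned by $e_0$, a multiple of $(1,\ii)^T$. Hence this trace is the coefficient of $e_0$ in $A_{1,-1}e_1$. Since $A_{1,0}=\frac12v_1(0)\m_2$ and $\m_2e_0=e_0$, the equation $A_1e=\frac t2e$ gives
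\[A_{1,-1}e_1=\tfrac12(t-v_1(0))\,e_0.\]
At $z=\ii$ the argument is the same, with $e_0=(1,1)^T$ and $A_{2,0}=\frac12v_2(0)\m_1$. The other two punctures follow from the symmetry $z\mapsto-z$.
\end{proof}

\section{Derivatives of the parameters}\label{sec:der}

\noindent
From now on $\ell=\ln2$, and $O_3$ denotes terms of order at least three.

\subsection{Second order terms}

\begin{lemma}\label{lem:second}
We have $U_j=u_j-\ell wv_j+O_3$, $V_j=v_j+\ell wu_j+O_3$ and $Z=w+O_3$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:sym}, the only possible quadratic monomials are $wv_j$ in $U_j$, $wu_j$ in $V_j$, and $u_1v_1,u_2v_2$ in $Z$. The last two do not occur, by \eqref{eq:abelian}. Put $L_j=\int_0^z\omega_j$ and $J^j_\pm=\int_{\gamma_\pm}(L_j\omega_3-L_3\omega_j)$. In the Picard iteration for $\Pi_\pm$, the terms containing the remaining monomials are
\[\tfrac w4(v_1\m_1-u_1\m_2)J^1_\pm+\tfrac w4(u_2\m_1-v_2\m_2)J^2_\pm.\]
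So it suffices to show that $J_+^1-J_-^1=J_+^2+J_-^2=4\pi\ii\ell$.

The substitutions $z\mapsto\pm\ii z$ give $J^2_+=-J^1_-$ and $J^2_-=J^1_+$. Integration by parts and \eqref{eq:periods} give $J^1_\pm=2\int_{\gamma_\pm}L_1(\omega_3-\omega_1)$. The form $\omega_3-\omega_1$ is holomorphic between the rays, so we can move both rays onto the positive real axis. The two branches of $L_1$ agree on $(0,1)$, and the upper minus the lower one is $-2\pi\ii$ on $(1,\infty)$. Therefore
\[J_+^1-J_-^1=-4\pi\ii\int_1^\infty d\log\frac{(z+1)^2}{z^2+1}=4\pi\ii\ell.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:coordinates}
The functions $x_1=a_1/\mu_2$ and $x_2=a_2/\mu_1$ are coordinates on $N$ at the origin, and the positive points are those with small $x_1,x_2>0$. There is a holomorphic function $g$ such that $t^2=x_1g$, $s^2=x_2g$ and
\[g=x_1+x_2-4\ell x_1x_2+O_3,\qquad h=x_1+x_2-3\ell x_1x_2+O_3.\]
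\end{proposition}
\begin{proof}
Near the origin $N$ is a graph over $(a_1,a_2)$, and $Y=x_1x_2$ on $N$. This gives the first claim. By \eqref{eq:sth} we can take $g=a_1\mu_2+a_2\mu_1$. Inserting Lemma \ref{lem:second} into \eqref{eq:M1} gives, up to terms of order three in $(y,a_1,a_2)$,
\[w=\tfrac y2(\lambda^{-1}-\lambda),\qquad u_j=\tfrac y2(\lambda^{-1}+\lambda)-\ell a_jy\lambda,\qquad v_j=a_j+\tfrac\ell2y^2(\lambda^2-1).\]
On $N$ we obtain $\mu_j=1-\ell x_j+O(|x|^2)$, then $a_j=x_j-\ell x_1x_2+O_3$ and $v_j(0)=a_j-\frac\ell2x_1x_2+O_3$. The expansions of $g$ and $h$ follow.
\end{proof}

\subsection{Polar coordinates}$\;$\\
Write $t^2=r^2\tau$ and $s^2=r^2(1-\tau)$, and let $\sigma=\tau(1-\tau)$.

\begin{proposition}\label{prop:polar}
The positive points are parametrised real analytically by all small $s,t>0$. There are $r_0>0$ and polynomials $c_n(\tau)$ of degree at most $2n-2$ such that
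\[h=\sum_{n\geq1}c_nr^n,\]
and the series converges uniformly for $|r|\leq r_0$ and $|\tau-\frac12|\leq2$. The leading terms of $c_1,\dots,c_4$ in $\tau$ are those of $1$, $-\ell\sigma$, $-2\ell^2\sigma^2$ and $-8\ell^3\sigma^3$.
\end{proposition}
\begin{proof}
Put $x_1=\tau x$ and $x_2=(1-\tau)x$. By Proposition \ref{prop:coordinates},
\[r=x\sqrt{g/x},\qquad g/x=1-4\ell\sigma x+\cdots,\qquad h/x=1-3\ell\sigma x+\cdots.\]
We can solve for $x$ as a holomorphic function of $(r,\tau)$, for small $r$ and bounded $\tau$. For $j\geq2$, the coefficients of $x^j$ in $g/x$ and $h/x$ are polynomials in $\tau$ of degree at most $j+1<2j$. This proves the degree bound. It also shows that these coefficients do not affect the terms of degree $2n-2$ in $c_n$. If we omit them, Lagrange inversion gives
\[x=r+2\ell\sigma r^2+10\ell^2\sigma^2r^3+64\ell^3\sigma^3r^4+\cdots,\]
and so $x-3\ell\sigma x^2=r-\ell\sigma r^2-2\ell^2\sigma^2r^3-8\ell^3\sigma^3r^4+\cdots$.
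\end{proof}

\section{Area estimates for Lawson surfaces}\label{sec:area}

\subsection{Identification of the surfaces}

\begin{proposition}\label{prop:ident}
At every positive point, $h=\rho(s,t)$.
\end{proposition}
\begin{proof}
Let $\mathbb D$ be the closed unit disc in the $z$-plane.
\medskip

\noindent\emph{Vertices.} By Proposition \ref{prop:unitary}, the hermitian matrices $A_1(\pm1)$ are unitarily conjugate to $\frac t2\m_3$. After an isometry of $\S^3$, the monodromies of $f$ around $\pm1$ and $\pm\ii$ are therefore
\[f\mapsto e^{\pm\pi\ii t\m_3}fe^{\mp\pi\ii t\m_3}\qquad\text{and}\qquad f\mapsto e^{\pm\pi\ii s\m_3}fe^{\pm\pi\ii s\m_3}.\]
Their fixed point sets are the circles $C_1$ and $C_2$ of diagonal and of off-diagonal matrices. Hence $f(\pm1)\in C_1$ and $f(\pm\ii)\in C_2$.
\medskip

\noindent\emph{Edges.} On the quadrant containing $\gamma_\pm$ we have
\[\Phi(\iota(z),\lambda)=\wh\Pi_\pm(\lambda)\,\Theta(\Phi(z,\bar\lambda)),\]
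because both sides solve the same equation by \eqref{eq:iota} and agree at $z=0$. It follows that $f\circ\iota=\wh\Pi_\pm(1)\Theta(f)\wh\Pi_\pm(-1)^{-1}$. On $\SU(2)$ the map $\Theta$ is conjugation by $\m_3$. So $\iota$ is induced by an element of ${\rm SO}(4)$, which is not the identity since $f$ is an immersion. This element fixes the image of the arc of $\partial\mathbb D$ in the quadrant, so that image lies on a great circle. The same argument applies to the rays $-\gamma_\pm$, with $\m_3\wh\Pi_\pm\m_3$. Thus $f(\partial\mathbb D)$ consists of four geodesic edges from $C_1$ to $C_2$.
\medskip

\noindent\emph{Rational angles.} Let $n$, $ns$ and $nt$ be positive integers, and let $\Sigma$ be the compact Riemann surface
\[z_1^n=\frac{z-1}{z+1},\qquad z_2^n=\frac{z-\ii}{z+\ii}.\]
It covers $\C P^1$ with degree $n^2$ and has $n$ points over each puncture. At $\lambda=\pm1$, a closed curve on $\Sigma$ has monodromy $\exp(2\pi\ii n(j_1A_1+j_2A_2))$ with integers $j_1,j_2$. This equals $(-1)^{ntj_1+nsj_2}\Id$. By Proposition \ref{prop:punctures}, $f$ is a closed branched minimal surface on $\Sigma$, made of $2n^2$ congruent copies of $f(\mathbb D)$. If $ns$ and $nt$ are even, the gauges are single valued, and \eqref{eq:residue} gives the area $4\pi n^2(s+t-h)$. So for all rational $s,t$,
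\begin{equation}\label{eq:discarea}
\Area(f|_{\mathbb D})=2\pi(s+t-h).
\end{equation}
The branch orders show that the edges meet at the angle $\pi t$ at $f(\pm1)$ and $\pi s$ at $f(\pm\ii)$. If all edges have length $\frac\pi2$, then $f(\partial\mathbb D)$ is congruent to $\Gamma_{s,t}$.
\medskip

\noindent\emph{The case $s=t=1/n$ with $n$ large.} By \eqref{eq:discarea} and Proposition \ref{prop:polar}, $f\colon\Sigma\to\S^3$ is an immersion of area $4\pi n(2-\sqrt2+o(1))<4\pi n$. By the inequality of Li and Yau \cite{LiYau}, every point of $\S^3$ has fewer than $n$ preimages. If an interior point of an edge lay on $C_j$, the deck transformations $z_j\mapsto e^{2\pi\ii/n}z_j$ would give it $n$ preimages. So the edges meet $C_1\cup C_2$ only at their ends, and they have length $\frac\pi2$.

Now $f(\partial\mathbb D)$ lies in a ball of radius $\frac\pi4+o(1)$, and $\Area(f|_{\mathbb D})\to0$. As in \cite[Section 4.2]{HHT}, the monotonicity formula shows that $f(\mathbb D)$ lies in the concentric ball of radius $\frac\pi3$ for large $n$.
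\medskip

\noindent\emph{Conclusion.} Fix such an $n$ and let $(s,t)$ be rational and close to $(\frac1n,\frac1n)$. By continuity $f(\mathbb D)$ lies in an open hemisphere. Its edges are then shorter than $\pi$, so they have length $\frac\pi2$. Hence $f|_{\mathbb D}$ is congruent to an admissible disc, and $h=\rho$ by \eqref{eq:discarea}. Both functions are real analytic in $(s,t)$, so they agree at all positive points.
\end{proof}

\subsection{The uniform expansion}

\begin{theorem}\label{thm:uniform}
The expansion \eqref{eq:main} holds for all $m,k\geq1$ with an absolute constant. Its error term is not $o(pq/R^4)$ as $m,k\to\infty$. Moreover, the $c_n$ are polynomials in $\sigma$, and whenever $\min(m,k)$ exceeds an absolute constant,
\[\Area(\xi_{m,k})=4\pi\Big(p+q-pq\sum_{n\geq1}c_n r^n\Big),\qquad r=\frac R{pq},\quad\sigma=\frac{p^2q^2}{R^4}.\]
\end{theorem}
\begin{proof}
By Propositions \ref{prop:polar} and \ref{prop:ident}, $\rho=\sum c_nr^n$ for $r\leq r_0$, after decreasing $r_0$. Since $\rho$ is symmetric, $c_n$ is invariant under $\tau\mapsto1-\tau$. So it is a polynomial in $\sigma$ of degree at most $n-1$. With \eqref{eq:area-rho} this proves the last claim. The sum is holomorphic in $(r,\sigma)$ for $|\sigma-\frac14|<4$, and Proposition \ref{prop:polar} shows that
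\begin{equation}\label{eq:F}
\rho=F_0(r)+\sigma F_1(r)-2\ell^2\sigma^2r^3+\sigma^2r^4\big(b-8\ell^3\sigma+O(r)\big)
\end{equation}
with holomorphic functions $F_0,F_1$ and a constant $b$.

We determine $F_0$ and $F_1$ from \eqref{eq:HHT}. Let $s=1/p$. Expanding the integrand of $\kappa_m$ in a geometric series gives
\begin{equation}\label{eq:kappa}
\kappa_m=\sum_{j\geq0}\Big(\frac1{2j+s}-\frac2{2j+1}+\frac1{2j+2-s}\Big)=\frac1s-2K(s).
\end{equation}
Fix a large $p$ and let $t=1/q\to0$. By \eqref{eq:HHT} and \eqref{eq:area-rho}, $\rho=s+\frac12\kappa_mt^2+O(t^4)$. By \eqref{eq:F},
\[\rho=F_0(s)+\Big(\frac{F_0'(s)}{2s}+\frac{F_1(s)}{s^2}\Big)t^2+O(t^4).\]
Since the points $1/p$ accumulate at $0$, we get first $F_0(r)=r$ and then $F_1(r)=-r^2K(r)$. Now
\[pq\,r=R,\qquad pq\,\sigma r^2=\frac{pq}{R^2},\qquad pq\,\sigma^2r^3=\frac{p^2q^2}{R^5},\qquad pq\,\sigma^2r^4=\frac{pq}{R^4}.\]
So \eqref{eq:F} gives \eqref{eq:main} for small $r$. The error has exact order $pq/R^4$ along every sequence with $m,k\to\infty$ on which $b-8\ell^3\sigma$ has a nonzero limit.

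If $r$ is not small and $p\leq q$, then $p$ takes only finitely many values. For each of them $pq/R^4$ is comparable to $q^{-3}$, and \eqref{eq:main} is equivalent to \eqref{eq:HHT} by \eqref{eq:kappa}.
\end{proof}

\subsection{The series for fixed $m$}

\begin{theorem}\label{thm:series}
For every $m\geq1$ there are real numbers $\alpha_1(m)=\kappa_m$, $\alpha_3(m)$, $\alpha_5(m),\dots$ such that \eqref{eq:ML} holds for all $k\geq1$. There is $q_m<\infty$ such that
\[\Area(\xi_{m,k})=4\pi p\Big(1-\sum_{n\text{ odd}}\frac{\alpha_n(m)}{(2q)^n}\Big)\]
for $q>q_m$, while the series diverges for $q<q_m$. As $m\to\infty$, the threshold $q_m$ satisfies \eqref{eq:qm}. In particular, the series converges to the area for all but finitely many pairs $k\geq m$.
\end{theorem}
\begin{proof}
\emph{Analyticity at $t=0$.} Near $(0,0,b)\in I$ with $b>0$, the surface $N$ has coordinates $(Y,a_2)$, and $a_1=O(Y)$. At this point $d(t^2)=dY$ and $\partial(s^2)/\partial a_2=2b$. Hence $(s^2,t^2)$ are local coordinates on $N$ along $I\setminus\{0\}$, where $s=b$ and $t=0$. For small $s_0>0$ we can therefore regard $h$ as a holomorphic function of $(s,t^2)$ near $[s_0,\frac12]\times\{0\}$, with $h(s,0)=s$.

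By Proposition \ref{prop:ident}, $h=\rho$ for $s$ near $s_0$ and small $t>0$. Since $\rho$ is real analytic on $(0,1)^2$, this persists for all $s\in[s_0,\frac12]$ and small $t>0$. So for $s=1/p$ the function
\[\frac{\rho(s,t)-s}t=\sum_{n\text{ odd}}\alpha_n(m)\Big(\frac t2\Big)^n\]
is odd and holomorphic near $0$, and it continues analytically along $[0,1)$. Let $1/q_m$ be the radius of convergence in $t$. By \eqref{eq:area-rho}, the area is $4\pi p\,(1-(\rho-s)/t)$ at $t=1/q$. This gives the formula for $q>q_m$, and $\alpha_1=\kappa_m$ by \eqref{eq:HHT}.

Mittag-Leffler's theorem \cite[\textsection4.11]{Hardy} states that if $\sum b_nt^n$ continues analytically along $[0,t]$, then $\sum b_nt^n/\Gamma(1+\delta n)$ tends to the value of the continuation as $\delta\downarrow0$. This proves \eqref{eq:ML}.
\medskip

\noindent\emph{Rescaling.} Now let $s$ be small, and regard $\rho$ as a power series in $T=t^2/s^2$. Put
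\[\varepsilon=(4\ell s)^{2/3},\qquad c=\tfrac34\,2^{1/3}.\]
Equation \eqref{eq:qm} says that its radius of convergence is $1+c\varepsilon+O(\varepsilon^2)$. For $(x_1,x_2)=(Tx,x)$, Proposition \ref{prop:coordinates} gives
\[s^2/x^2=1+T-4\ell Tx+O(x^2),\qquad h=(1+T)x-3\ell Tx^2+O(x^3),\]
uniformly for $|T|\leq10$. If $x$ is small and $|s^2/x^2|\leq5$, then by Rouch\'e's theorem the first equation has a unique solution $T$ in this disc. It is holomorphic in $x$, and
\[1+T=\frac{s^2}{x^2}(1+O(x))-4\ell x(1+O(x)).\]
Substitute $x=\varepsilon z/(4\ell)$. For $\frac12\sqrt\varepsilon\leq|z|\leq4$ we get
\begin{equation}\label{eq:T}
1+T=\varepsilon\big(z^{-2}(1+O(\varepsilon))-z(1+O(\varepsilon))\big),
\end{equation}
and for $\frac12\leq|z|\leq4$ also
\begin{equation}\label{eq:hz}
h=\frac{\varepsilon^2}{4\ell}\Big(\frac1z-\frac{z^2}4+O(\varepsilon)\Big).
\end{equation}
Let $\varphi(z)=z^{-2}-z$.
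\medskip

\noindent\emph{Lower bound for the radius.} Consider the region
\[\mathcal R=\{\tfrac12\sqrt\varepsilon\leq|z|\leq4,\ |\arg z|\leq\tfrac\pi3\}.\]
On its straight sides $z^{-2}$ and $-z$ have the same argument, and $\Re\varphi=-\frac12(|z|^{-2}+|z|)\leq-c$. On the outer arc $\Re\varphi\leq\frac1{16}-2<-c$. On the inner arc $|1+T|=4+o(1)$. By \eqref{eq:T}, the image $T(\partial\mathcal R)$ avoids the disc
\[\mathcal D=\{|T|<1+c\varepsilon-C\varepsilon^2\}\]
for a suitable absolute constant $C$. The same holds along the linear homotopy from $T$ to $-1+\varepsilon\varphi$. In $\mathcal R$ the latter function takes the value $-1\in\mathcal D$ exactly once, at $z=1$. By the argument principle, $T$ takes each value in $\mathcal D$ exactly once in $\mathcal R$.

So $h$ becomes a holomorphic function of $T\in\mathcal D$. For small $T>0$, the positive point with the given $s$ and $t=s\sqrt T$ has $z/\sqrt\varepsilon$ close to $1$, so it belongs to $\mathcal R$. Hence this function extends $\rho$, and the radius is at least $1+c\varepsilon-C\varepsilon^2$.
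\medskip

\noindent\emph{Upper bound for the radius.} The derivative $\varphi'$ has a simple zero at $z_0=2^{1/3}e^{\ii\pi/3}$. So in a fixed small disc around $z_0$, the derivative $T'(z)$ has exactly one zero $z_*=z_0+O(\varepsilon)$. On the arc $z=2^{1/3}e^{\ii\vartheta}$, $0\leq\vartheta\leq\frac\pi3$, we have
\[\Re\varphi=2^{1/3}(\cos\vartheta-\tfrac12)^2-c.\]
Thus $T\in\mathcal D$ at the initial point of the arc. Moreover $|T|\leq1+c\varepsilon+C'\varepsilon^2$ on the arc and on the segment $[z_0,z_*]$, for some constant $C'$.

Suppose that the radius exceeds $1+c\varepsilon+C'\varepsilon^2$. Then the identity $h(z)=\rho(T(z))$ continues along this path to $z_*$. So $h'/T'=\frac{d\rho}{dT}\circ T$ is holomorphic at $z_*$, and its derivative vanishes there. On the other hand, \eqref{eq:T} and \eqref{eq:hz} give
\[\frac{8\ell}\varepsilon\,\frac{h'}{T'}=z+O(\varepsilon)\]
on the boundary of the fixed disc around $z_0$. The left hand side is holomorphic in this disc, so by Cauchy's formula its derivative at $z_*$ is $1+O(\varepsilon)$. This contradiction proves \eqref{eq:qm}.

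Finally, $q_m<p$ for all large $m$, and $q_m$ is finite for the others. This gives the last claim.
\end{proof}

\begin{remark}
Asymptotic expansions are unique, so the $\alpha_n(1)$ are the coefficients of \cite{CHHT}. Thus \eqref{eq:ML} expresses the area of the genus two surface $\xi_{1,2}$ in terms of alternating multiple zeta values.
\end{remark}

\subsection{Monotonicity}$\;$\\
This subsection does not use the DPW method. For $a,b\geq0$ put
\[L(a,b)=4\pi\big(a+b-\sqrt{a^2+b^2}\big).\]

\begin{theorem}\label{thm:monotone}
For $m,k\geq1$, the area of $\xi_{m,k}$ is strictly increasing in $m$ and in $k$. Moreover,
\[0\leq\Area(\xi_{m,k})-L(p,q)\leq2\pi^2\frac{pq}{R^2}.\]
\end{theorem}
\begin{proof}
Put $\alpha=\pi x/p$ and $\beta=\pi y/q$, with $x,y\in[-\frac12,\frac12]$. The coordinates $(\theta,x,y)$ identify all the tetrahedra $\Omega_{1/p,1/q}$ by bi-Lipschitz maps which preserve the quadrilateral. For a parametrised disc $D$ bounded by the quadrilateral, let $J_{\theta x},J_{\theta y},J_{xy}$ be the Jacobians of the indicated pairs of coordinates. The metric is $d\theta^2+\cos^2\theta\,d\alpha^2+\sin^2\theta\,d\beta^2$. So $2pq$ times the area of $D$ in $\Omega_{1/p,1/q}$ is
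\[\mathcal A_{p,q}(D)=2\pi\int_D\sqrt{q^2\cos^2\theta\,J_{\theta x}^2+p^2\sin^2\theta\,J_{\theta y}^2+\pi^2\sin^2\theta\cos^2\theta\,J_{xy}^2}.\]
Thus $\Area(\xi_{m,k})$ is the minimum of $\mathcal A_{p,q}$ over a class of discs which does not depend on $(p,q)$.

Let $m'\geq m$ and $k'\geq k$, and let $D'$ be the Lawson disc for $(p',q')=(m'+1,k'+1)$. Then
\[\Area(\xi_{m,k})\leq\mathcal A_{p,q}(D')\leq\mathcal A_{p',q'}(D')=\Area(\xi_{m',k'}).\]
If $p<p'$, equality forces $J_{\theta y}\equiv0$. This means that the Killing field $\partial_\alpha$ is tangent to $D'$ everywhere, whereas it is normal to $D'$ at $P_+$. The case $q<q'$ is symmetric.

For almost every $\theta$, the level set of $\theta$ in a Lawson disc contains two disjoint arcs which join the four corners of the $(x,y)$-square in pairs. By the coarea formula, every Lawson disc $D$ satisfies
\begin{equation}\label{eq:coarea}
\begin{split}
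2\pi\int_D\sqrt{b^2\cos^2\theta\,J_{\theta x}^2+a^2\sin^2\theta\,J_{\theta y}^2}
&\geq4\pi\int_0^{\pi/2}\min(b\cos\theta,a\sin\theta)\,d\theta\\
&=L(a,b).
\end{split}
\end{equation}
With $(a,b)=(p,q)$ this is the lower bound. For the upper bound let $\tan\theta_0=q/p$. Take the disc formed by the square $\theta=\theta_0$, the faces $x=\pm\frac12$ for $\theta\leq\theta_0$, and the faces $y=\pm\frac12$ for $\theta\geq\theta_0$. On it $\mathcal A_{p,q}$ equals $L(p,q)+2\pi^2pq/R^2$.
\end{proof}

\begin{corollary}
If $m,k\geq2$, then $\Area(\xi_{m,k})>8\pi>\Area(\xi_{1,mk})$.
\end{corollary}
\begin{proof}
The second inequality is due to Kusner \cite{Kusner}; it also follows from Theorem \ref{thm:monotone} and \eqref{eq:HHT}. For the first it suffices to treat $\xi_{2,2}$. Let $D$ be its Lawson disc, and split $3^2=2^2+5$ in the integrand of $\mathcal A_{3,3}$. Minkowski's inequality and \eqref{eq:coarea} give
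\[\Area(\xi_{2,2})^2\geq\mathcal A_{2,2}(D)^2+L(\sqrt5,\sqrt5)^2.\]
Since $\xi_{1,1}$ is the Clifford torus, $\mathcal A_{2,2}(D)\geq2\pi^2$. So the right hand side is at least $16\pi^2\big(\frac{\pi^2}4+5(2-\sqrt2)^2\big)>64\pi^2$.
\end{proof}

\appendix
\section{On the Plateau problem with arbitrary angles}

\noindent
The proof below combines Rad\'o's argument, as used by Lawson \cite{Lawson}, with the Killing field used in \cite{KW}.

\begin{theorem}\label{thm:appendix}
For every $(s,t)\in(0,1)^2$ there is exactly one admissible disc, up to reparametrisation. Its area is a real analytic function of $(s,t)$.
\end{theorem}
\begin{proof}
Let $M_{s,t}$ be the linear map of $\R^4$ which sends $(1,\pm1,\pm1,1)$ to $P_\pm$ and $(1,\pm1,\mp1,-1)$ to $Q_\pm$. The map $x\mapsto M_{s,t}(1,x)/|M_{s,t}(1,x)|$ identifies $\R^3$ with an open hemisphere, and planes with great spheres. In this chart the metric is analytic in $(s,t,x)$. The quadrilateral $\Gamma_{s,t}$ is the graph of $x_1x_2$ over the boundary of the square $S=(-1,1)^2$.
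\medskip

\noindent\emph{Admissible discs are graphs.} Let $f$ be admissible, and let $\phi_0>0$ be the linear function defining its hemisphere. For every linear function $\phi$ on $\R^4$, we have ${\rm div}(\phi_0^2\nabla(\phi/\phi_0))=0$ on the disc, so $\phi/\phi_0$ obeys the strong maximum principle. Applied to the faces of $\Omega_{s,t}$, this shows that $f$ maps the open disc into the interior of $\Omega_{s,t}$.

Now take $\phi=\langle\cdot,\nu\rangle$, where $\nu$ is the unit normal at an interior point. On the disc, $\phi$ vanishes there to order at least two, but not identically. So at least four sectors of alternating sign meet at this point. By the maximum principle each sector is connected, within the set where $\phi$ has that sign, to the boundary. Hence $\phi$ changes sign at least four times along $\Gamma_{s,t}$. It changes sign at most once on each edge, so for a suitable orientation
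\begin{equation}\label{eq:rado}
\langle P_\pm,\nu\rangle<0<\langle Q_\pm,\nu\rangle
\end{equation}
at all interior points. For a tangent plane $b_0+b_1x_1+b_2x_2+b_3x_3=0$ this gives $|b_1|,|b_2|<|b_3|$. So the projection of the open disc to $S$ is a proper local diffeomorphism, hence a diffeomorphism. The disc is the graph of a function $u$ with $|u|,|u_{x_1}|,|u_{x_2}|\leq1$, and $u$ solves the minimal surface equation
\begin{equation}\label{eq:mse}
a^{ij}(s,t,x,u,Du)\,u_{ij}=b(s,t,x,u,Du),\qquad u=x_1x_2\text{ on }\partial S.
\end{equation}
The coefficients are analytic, and we normalise $a^{11}+a^{22}=2$.
\medskip

\noindent\emph{A priori estimate.} Restrict $(s,t)$ to a compact set. By uniform ellipticity there is $\kappa<1$ with
\[|a^{ij}v_{ij}-\Delta v|\leq\kappa\,|(v_{11}-v_{22},2v_{12})|.\]
For zero boundary values, odd reflection shows that $\Delta v\mapsto(v_{11}-v_{22},2v_{12})$ is an isometry in $L^2(S)$ and bounded in $L^4(S)$. By interpolation, its norm in $L^d$ is less than $1/\kappa$ for some $d>2$. Hence
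\[a^{ij}\partial_i\partial_j\colon\mathcal X=W^{2,d}\cap W^{1,d}_0\longrightarrow L^d\]
is an isomorphism with uniformly bounded inverse. This is Campanato's argument \cite{Campanato}. By Alexandrov's maximum principle \cite[Theorem 9.1]{GT}, $u$ agrees with the $W^{2,d}$ solution of the linear problem obtained by inserting $u$ into the coefficients of \eqref{eq:mse}.

So the functions $u-x_1x_2$ are bounded in $\mathcal X$ and hence precompact in $C^1(\overline S)$. By the equation and the isomorphism above, they are precompact in $\mathcal X$. Conversely, every solution of \eqref{eq:mse} in $x_1x_2+\mathcal X$ is smooth in $S$, and its graph is admissible.
\medskip

\noindent\emph{Nondegeneracy.} Equation \eqref{eq:mse} defines an analytic map from $(0,1)^2\times\mathcal X$ to $L^d$. Its linearisation in $u$ at a solution is a compact perturbation of an isomorphism. An element of its kernel gives a Jacobi field $\psi\in W_0^{1,2}$ which vanishes continuously at the boundary.

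Let $P_0=(1,0)$ and $Q_0=(0,1)$ be the midpoints of $P_+P_-$ and $Q_+Q_-$. The rotation in their plane induces the Jacobi field
\[j=\langle f,P_0\rangle\langle\nu,Q_0\rangle-\langle f,Q_0\rangle\langle\nu,P_0\rangle.\]
By \eqref{eq:rado}, $j>0$ in the interior. Since the vertices form a basis of $\R^4$, \eqref{eq:rado} also bounds $\langle\nu,Q_0\rangle-\langle\nu,P_0\rangle$ from below. So $j$ stays away from $0$ near the midpoints of the edges.

On compactly supported functions $v$, the second variation of area equals $\int j^2|\nabla(v/j)|^2$. The second variation is continuous on $W^{1,2}_0$, because the second fundamental form lies in $L^d$, and it vanishes on $\psi$. By approximation and Fatou's lemma, $\psi$ is a multiple of $j$. The boundary values force $\psi=0$. So the linearisation is an isomorphism.
\medskip

\noindent
By compactness and the analytic Implicit Function Theorem, the number of admissible discs is finite and locally constant in $(s,t)$, and they depend analytically on $(s,t)$ in $C^1(\overline S)$. For $(s,t)=(\frac13,\frac12)$ this number is one, by the results of \cite{Lawson,KW} quoted in Section \ref{sec:lawson}. Since the area is an analytic functional of $(s,t,u)$, the theorem follows.
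\end{proof}

\end{document}
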